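\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}

\title{Barycentric subdivisions of star-shaped complexes are non-evasive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

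\begin{abstract}
Adiprasito and Benedetti answered questions of Lickorish and Hudson on collapsibility up to one barycentric subdivision. They also showed that star-shaped complexes in $\R^d$ are collapsible after $d-2$ subdivisions. We derive all three results from one elementary lemma, which orders the faces by the distance from a star-center to their tangent cones. The argument is short and needs no general position. It also gives more: a single subdivision makes every star-shaped complex non-evasive, whatever its dimension.
\end{abstract}

\section{Introduction}

A complex is collapsible, in the sense of Whitehead \cite{Whitehead}, if it can be reduced to a vertex by removing free faces. Such a complex is contractible, but the converse fails even for triangulated $3$-balls \cite{Bing}. Convexity rules out these examples in dimension three: Chillingworth \cite{Chil} collapsed every linear triangulation of a convex $3$-polytope by removing its vertices from the top down. Three classical questions ask how far this result extends.

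\begin{conjecture}[{Lickorish, see \cite[Problem 5.5 (A)]{Kirby}}]
Every linear triangulation of a simplex is collapsible.
\end{conjecture}

\begin{conjecture}[{Goodrick, see \cite[Problem 5.5 (B)]{Kirby}}]
Every linear triangulation of a star-shaped polyhedron is collapsible.
\end{conjecture}

\begin{problem}[{Hudson \cite[p.~44]{Hudson}}]
Suppose that $C$ collapses onto $C'$. Must each subdivision of $C$ collapse onto the subdivision that it induces on $C'$?
\end{problem}

Adiprasito and Benedetti \cite{AB} (see also \cite[Chapter 2]{Thesis}) showed that the first and third statements hold after one derived subdivision, and the second after $d-2$ derived subdivisions in $\R^d$. They use two separate arguments. For convex complexes they prove three statements about spherical complexes and generic hemispheres by simultaneous induction. For star-shaped complexes they realize part of each vertex link as a new star-shaped complex of lower dimension, which costs one subdivision per dimension. The first argument reappears in work of Adiprasito and Funar \cite{AF} on $\mathrm{CAT}(0)$ complexes, and a related one shows that convex complexes are shellable after two subdivisions \cite{ABshell}.

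Here we give a single argument. Fix a star-center $x$ of $C$. The vertices of $\sd C$ are the faces of $C$, and we delete them starting with those farthest from $x$, larger faces first in case of a tie. When a face $\sigma$ is deleted, its link is either a cone, or is spanned by the faces that contain $\sigma$ and come closer to $x$. In the second case we apply the same rule inside the link, after replacing each face by its tangent cone along $\sigma$. The complex, the ambient space and the point $x$ stay the same throughout the recursion. The procedure respects every subcomplex with the same star-center, and this is all that Hudson's problem requires.

Several ingredients come from \cite{AB}: deleting the vertices of $\sd C$ in an order governed by distance, distinguishing conical links from lower links, and treating Hudson's problem one elementary collapse at a time. Nearest points are also used to construct collapses in \cite{ABcat}. What we add is the recursion through tangent cones with a fixed center, and its relative version.

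\begin{mainthm}
Let $C$ be a polytopal complex in $\R^d$.
\begin{compactenum}[\rm (1)]
\item \emph{(Theorem~\ref{thm:convex})} If $C$ is convex, then $\sd C$ is non-evasive, hence collapsible.
\item \emph{(Theorem~\ref{thm:star})} If $C$ is star-shaped, then $\sd^m C$ is non-evasive, hence collapsible, for every $m\ge1$. If moreover $C$ is simplicial and $d\le 2$, this also holds for $m=0$.
\item \emph{(Theorem~\ref{thm:hudson})} If $C$ collapses onto $C'$, and $D$ is a subdivision of $C$ inducing the subdivision $D'$ of $C'$, then $\sd D$ collapses onto $\sd D'$.
\end{compactenum}
\end{mainthm}

Taking $m=d-2$ in part (2), we recover the main theorem of \cite{AB} in full. For $d\ge4$ the case $m=1$ is, to our knowledge, new. We make no claim about the three questions without subdivision.

\section{Preliminaries}

\subsection{Polytopal complexes and tangent cones}

Polytopal complexes are finite and contain the empty face. We write $|C|$ for the union of the faces of $C$. A point $x\in|C|$ is a \emph{star-center} of $C$ if $[y,x]\subseteq|C|$ for all $y\in|C|$, and $C$ is \emph{star-shaped} if it has a star-center. We call $C$ \emph{convex} if $|C|$ is nonempty and convex. A \emph{subdivision} of $C$ is a polytopal complex $D$ with $|D|=|C|$, each of whose faces lies in a face of $C$. Every face of $C$ is then a union of faces of $D$.

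For a set $P$ of nonempty faces, let $\Delta(P)$ be the simplicial complex whose simplices are the chains in $P$ under inclusion. Any derived subdivision $\sd C$, in particular the barycentric one, is isomorphic to $\Delta(C\setminus\{\emptyset\})$. We identify the two.

Inside its affine hull, a nonempty face $\sigma$ is cut out by one linear inequality for each facet (none if $\sigma$ is a vertex). For a face $\alpha\subseteq\sigma$, the \emph{tangent cone} $\T_\alpha\sigma\subseteq\aff\sigma$ is obtained by keeping only the inequalities of the facets that contain $\alpha$. Thus
\[ \T_\emptyset\sigma=\sigma,\qquad \T_\sigma\sigma=\aff\sigma, \]
and we set $\T_\emptyset\emptyset=\aff\emptyset=\emptyset$. If $\alpha\neq\emptyset$ and $a\in\relint\alpha$, then $\T_\alpha\sigma$ is the cone with apex $a$ that coincides with $\sigma$ near $a$. In all cases $\T_\alpha\sigma$ is closed and convex, and it grows with $\sigma$.

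\begin{lemma}\label{lem:tangent}
Let $\alpha$ be a face of a polytopal complex $C$ in $\R^d$.
\begin{compactenum}[\rm (a)]
\item The sets $\relint\T_\alpha\rho$, for the faces $\rho\supseteq\alpha$, are pairwise disjoint. Each $\T_\alpha\sigma$ is the union of those with $\rho\subseteq\sigma$.
\item If $\alpha\subseteq\sigma\subseteq\tau$ and $p\in\relint\T_\alpha\sigma$, then $\T_\alpha\tau$ and $\T_\sigma\tau$ coincide near $p$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) For $\alpha=\emptyset$ this is the partition of $|C|$ into relatively open faces. For $\alpha\ne\emptyset$ the same partition proves the claim near a point $a\in\relint\alpha$, and all the sets involved are invariant under dilations centered at $a$.

(b) Consider an inequality that is kept for $\T_\alpha\tau$ but not for $\T_\sigma\tau$. It holds on $\T_\alpha\sigma$, and it is strict somewhere on $\sigma\subseteq\T_\alpha\sigma$. Hence it is strict at the relative interior point $p$.
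\end{proof}

\subsection{Collapses and non-evasive complexes}

An \emph{elementary collapse} removes from a complex two nonempty faces $\sigma\subsetneq\Sigma$, where $\Sigma$ is the only face strictly containing $\sigma$. We write $C\searrow C'$ if a sequence of elementary collapses leads from $C$ to $C'$. If $C'$ can be taken to be a vertex, $C$ is \emph{collapsible}.

It is convenient to keep track only of what is removed. Call a finite family of sets \emph{clearable} if it can be emptied by repeatedly removing two members $F\subsetneq G$, where $G$ is the only remaining member strictly containing $F$. Let $L$ be a subcomplex, with at least one vertex, of a simplicial complex $K$. Every simplex containing a member of $K\setminus L$ is again in $K\setminus L$, so
\begin{equation}\label{eq:clear}
K\searrow L\quad\Longleftrightarrow\quad K\setminus L\text{ is clearable}.
\end{equation}

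A simplicial complex $K$ is \emph{non-evasive} \cite{KSS} if it is a single vertex, or if it has a vertex $v$ whose link $\Lk(v,K)$ and deletion $K-v$ are both non-evasive. The following facts are standard; see \cite{KSS,Welker}.

\begin{lemma}\label{lem:basic}
Let $K$ be a simplicial complex.
\begin{compactenum}[\rm (a)]
\item If $K$ is a cone, it is non-evasive. If $L\subseteq K$ is a cone with the same apex, then $K\setminus L$ is clearable.
\item If $K$ is non-evasive, then $K$, including its empty simplex, is clearable, and $K$ is collapsible.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) The link and the deletion of any vertex other than the apex $w$ are smaller cones, so the first claim follows by induction. The family $K\setminus L$ splits into pairs $F\subsetneq F\cup\{w\}$, which we remove by decreasing size.

(b) This is clear for a single vertex. Otherwise take $v$ as in the definition. The simplices containing $v$ form a copy of $\Lk(v,K)$. By induction we can clear them, and then clear $K-v$. All steps but the last, which removes the empty simplex and a vertex, are elementary collapses.
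\end{proof}

\section{Non-evasiveness of star-shaped complexes}\label{sec:star}

Let $C$ be a polytopal complex in $\R^d$ with star-center $x$.

\begin{definition}[Descending complexes]
For faces $\alpha\subseteq\sigma$ of $C$ put $\delta_\alpha(\sigma):=\dist(x,\T_\alpha\sigma)$, with $\delta_\emptyset(\emptyset)=\infty$. Define
\[ P_\alpha:=\{\sigma\in C:\ \sigma\supsetneq\alpha,\ \ \delta_\alpha(\sigma)<\delta_\alpha(\alpha)\},\qquad K_\alpha:=\Delta(P_\alpha). \]
\end{definition}

Note that $K_\emptyset=\sd C$ and that $\delta_\alpha(\alpha)=\dist(x,\aff\alpha)$. The other complexes $K_\alpha$ play the part of the derived neighborhoods of lower links in \cite{AB}.

We use two familiar properties of a nonempty closed convex set. It has a unique point nearest to $x$. Moreover, whether a given point of the set is the nearest one depends only on the set near that point, because a local minimum of a convex function is global.

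\begin{lemma}\label{lem:key}
Let $\alpha$ be a face of $C$, possibly empty, with $x\notin\aff\alpha$. List the members $\sigma_1,\dots,\sigma_n$ of $P_\alpha$ by decreasing value of $\delta_\alpha$. Break ties by decreasing dimension, and remaining ties arbitrarily. Let $L_i$ be the link of $\sigma_i$ in $\Delta(\{\sigma_i,\dots,\sigma_n\})$.
\begin{compactenum}[\rm (a)]
\item The list is nonempty. Its last member $\sigma_n$ belongs to every subcomplex $B\subseteq C$ that contains $\alpha$ and has star-center $x$.
\item For $i<n$, either $L_i$ is a cone whose apex is a face of $\sigma_i$, or else $x\notin\aff\sigma_i$ and $L_i=K_{\sigma_i}$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Let $B$ be such a subcomplex, for instance $C$ itself. Then $x\in\T_\alpha\sigma$ for some face $\sigma\supseteq\alpha$ of $B$. Indeed, if $\alpha=\emptyset$, take a face containing $x$. Otherwise pick $a\in\relint\alpha$ and take a face containing an initial piece of the segment $[a,x]\subseteq|B|$.

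By Lemma~\ref{lem:tangent}(a), $x\in\relint\T_\alpha\omega$ for a unique face $\omega$ of $C$, and the faces on which $\delta_\alpha$ vanishes are exactly those containing $\omega$. In particular $\omega\subseteq\sigma$, so $\omega\in B$. Since $\delta_\alpha(\omega)=0<\delta_\alpha(\alpha)$, the face $\omega$ is on the list, and by the tie-breaking rule it comes last.

\smallskip
(b) Write $\sigma=\sigma_i$. Let $p$ be the point of $\T_\alpha\sigma$ nearest to $x$, and let $\rho$ be the face with $\alpha\subseteq\rho\subseteq\sigma$ and $p\in\relint\T_\alpha\rho$. The complex $L_i$ is spanned by the faces that are comparable with $\sigma$ and are listed after it. As $\delta_\alpha$ weakly decreases when a face is enlarged, these are:
\begin{compactitem}
\item the faces $\tau\supsetneq\sigma$ with $\delta_\alpha(\tau)<\delta_\alpha(\sigma)$;
\item the faces $\tau$ with $\alpha\subseteq\tau\subsetneq\sigma$ and $\delta_\alpha(\tau)=\delta_\alpha(\sigma)$.
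\end{compactitem}
By uniqueness of the nearest point, the last equality means that $p\in\T_\alpha\tau$, that is, $\rho\subseteq\tau$. So the faces of the second kind are those with $\rho\subseteq\tau\subsetneq\sigma$.

\smallskip\noindent
\emph{Case $\rho\neq\sigma$.} Then $\rho$ is a vertex of $L_i$, and as a face of $C$ it is contained in all the other vertices. So $L_i$ is a cone with apex $\rho$.

\smallskip\noindent
\emph{Case $\rho=\sigma$.} There are no faces of the second kind. For every $\tau\supseteq\sigma$, the convex sets $\T_\alpha\tau$ and $\T_\sigma\tau$ coincide near $p$ by Lemma~\ref{lem:tangent}(b). So $p$ is the point nearest to $x$ in one of them if and only if it is so in the other. For $\tau=\sigma$ this gives $\delta_\sigma(\sigma)=\|p-x\|=\delta_\alpha(\sigma)$. For $\tau\supsetneq\sigma$ it then gives
\[ \delta_\alpha(\tau)<\delta_\alpha(\sigma)\quad\Longleftrightarrow\quad\delta_\sigma(\tau)<\delta_\sigma(\sigma). \]
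Hence $L_i=K_\sigma$. Finally $p\ne x$, since otherwise $\sigma=\omega=\sigma_n$. Thus $\delta_\sigma(\sigma)>0$, which says that $x\notin\aff\sigma$.
\end{proof}

\begin{theorem}\label{thm:star}
Let $C$ be a star-shaped polytopal complex in $\R^d$. Then $\sd^m C$ is non-evasive for every $m\ge1$. If $C$ is simplicial and $d\le2$, then $C$ itself is non-evasive.
\end{theorem}

\begin{proof}
We show, by downward induction on $\dim\alpha$, that
\begin{equation}\label{eq:ne}
K_\alpha\text{ is non-evasive whenever }x\notin\aff\alpha.
\end{equation}
Delete the vertices $\sigma_1,\dots,\sigma_{n-1}$ of $K_\alpha$ in the order of Lemma~\ref{lem:key}. Each link $L_i$ is non-evasive, either because it is a cone or by induction, and a single vertex remains. This proves \eqref{eq:ne}. The case $\alpha=\emptyset$ says that $\sd C$ is non-evasive. Since $\sd^{m-1}C$ is star-shaped too, the first claim follows.

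The second claim is the known fact that a contractible simplicial complex $C$ in the plane is non-evasive \cite[Lemma 2.3]{ABtight}. We include a proof. If $C$ is not a point, it suffices to find a vertex $v$ whose link is a point or a path: then $C\searrow C-v$, so $C-v$ is contractible and induction applies. Let $\Gamma$ be an end block of the graph of $C$, so that at most one vertex of $\Gamma$ has neighbors outside $\Gamma$. If $\Gamma$ is an edge, one of its ends will do. Otherwise $\Gamma$ is $2$-connected, so its outer boundary is a cycle. As $C$ is simply connected, a subcomplex of $C$ triangulates the disk bounded by this cycle. Choose $v$ on the cycle with no neighbors outside $\Gamma$. Its link in $C$ is its link in the disk, which is a path.
\end{proof}

\section{Collapsibility of star-shaped pairs}

The same list collapses $\sd C$ onto any subcomplex that comes from $C$ and shares its star-center.

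\begin{theorem}\label{thm:pair}
Let $B\subseteq C$ be polytopal complexes in $\R^d$ with a common star-center $x$. Then $\sd C\searrow\sd B$.
\end{theorem}

\begin{proof}
We show by downward induction on $\dim\alpha$ that $K_\alpha\setminus\sd B$ is clearable for every $\alpha\in B$ with $x\notin\aff\alpha$. By \eqref{eq:clear}, the case $\alpha=\emptyset$ is the theorem.

In the notation of Lemma~\ref{lem:key}, let $A_i$ consist of the simplices in $K_\alpha\setminus\sd B$ whose earliest vertex is $\sigma_i$. A simplex of $K_\alpha$ containing a member of $A_i$ lies in $A_1\cup\dots\cup A_i$. So it suffices to show that each $A_i$ is clearable; we can then clear $A_1,A_2,\dots$ in turn. The family $A_n$ is empty because $\sigma_n\in B$. For $i<n$, drop the vertex $\sigma_i$ from all members of $A_i$.
\begin{compactitem}
\item If $\sigma_i\notin B$, we obtain all of $L_i$. This complex is non-evasive by Lemma~\ref{lem:key}(b) and \eqref{eq:ne}, hence clearable.
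\item If $\sigma_i\in B$, we obtain $L_i\setminus\sd B$. If $L_i$ is a cone whose apex is a face of $\sigma_i$, then this face belongs to $B$. So $L_i\cap\sd B$ is a cone with the same apex, and Lemma~\ref{lem:basic}(a) applies. Otherwise $x\notin\aff\sigma_i$ and $L_i=K_{\sigma_i}$, and induction applies.\qedhere
\end{compactitem}
\end{proof}

\subsection*{The questions of Lickorish and Hudson}

\begin{theorem}\label{thm:convex}
If $C$ is a convex polytopal complex, then $\sd C$ is non-evasive, hence collapsible.
\end{theorem}

\begin{proof}
Every point of $|C|$ is a star-center, so Theorem~\ref{thm:star} applies.
\end{proof}

\begin{theorem}\label{thm:hudson}
Let $C$ be a polytopal complex with $C\searrow C'$. Let $D$ be a subdivision of $C$, and let $D'$ consist of the faces of $D$ that lie in $|C'|$. Then $\sd D\searrow\sd D'$.
\end{theorem}

\begin{proof}
We may assume that $C'$ arises from one elementary collapse, which removes a polytope $\Sigma$ and one of its facets $\sigma$. Let $\Lambda$ be the union of the other facets of $\Sigma$. Let $D_\Sigma$ and $D_\Lambda$ be the subcomplexes of $D$ that subdivide $\Sigma$ and $\Lambda$. Then
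\[ \sd D\setminus\sd D'=\sd D_\Sigma\setminus\sd D_\Lambda, \]
and by \eqref{eq:clear} we must show that this family is clearable.

If $\Sigma$ is a simplex, the vertex opposite $\sigma$ is a star-center of both $D_\Sigma$ and $D_\Lambda$, and Theorem~\ref{thm:pair} applies. This completes the proof when $C$ is simplicial.

For a general polytope $\Sigma$ we create a common star-center. Choose the origin of $\aff\Sigma$ just outside $\Sigma$, next to a relative interior point of $\sigma$. Then
\[ \Sigma=\{y:\ \lambda(y)\ge1,\ \mu_1(y)\le1,\ \dots,\ \mu_r(y)\le1\} \]
for linear forms $\lambda$ and $\mu_j$, where $\lambda$ corresponds to $\sigma$ and the $\mu_j$ to the other facets. Hence a ray from the origin that meets $\Sigma$ meets $\Lambda$ exactly once, at its last point in $\Sigma$. The projective involution $y\mapsto y/(2\lambda(y)-1)$ of the half-space $\{\lambda>1/2\}$ keeps each point on its ray and reverses the order along the ray. After applying it to $D_\Sigma$, we may assume that each ray meeting $\Sigma$ meets $\Lambda$ exactly once, at its \emph{first} point in $\Sigma$.

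The pyramids $\conv(\{0\}\cup F)$, for $F\in D_\Lambda$, now form with their faces a polytopal complex $B$ such that $|B|\cap\Sigma=\Lambda$. Both $B$ and $B\cup D_\Sigma$ are polytopal complexes with star-center $0$. By Theorem~\ref{thm:pair}, the family
\[ \sd(B\cup D_\Sigma)\setminus\sd B=\sd D_\Sigma\setminus\sd D_\Lambda \]
is clearable.
\end{proof}

The last proof works in one face of $C$ at a time, so it does not need $C$ to be embedded in a Euclidean space.

\end{document}
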